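\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tDH}{\mathrm{DH}}
\newcommand{\ssminus}{\smallsetminus}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\germ}{germ}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of localization with varying polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Harada and Karshon that localizes a twisted Duistermaat--Heckman distribution to the zero set of the vector field of a taming map. Once a test function is fixed, Witten's deformation moves the support of the integrand into any neighbourhood of this set in finite time. It does so both on the manifold and on its polarized completions, and the resulting integrals are compared by Stokes' theorem on a cylinder. The same computation shows that the local terms are independent of choices. No regularity of the components of the localizing set is used.
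\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this note is to simplify the proof of the localization theorem of Harada and Karshon \cite[Theorems 4.24 and 5.20]{HK}. Their theorem concerns a Hamiltonian $G$-manifold $(M,\omega,\Phi)$, possibly noncompact and possibly degenerate, and a bounded equivariant map $v\colon M\to\g$ for which $\langle\Phi,v\rangle$ is proper and bounded from below. It asserts that, for every equivariant cohomology class $A$,
\begin{equation}\label{eq:intro}
\tDH_{(M,\omega,\Phi)}(A)=\sum_i \tDH^v_{\germ_{Z_i}(M,\omega,\Phi)}(A|_{Z_i}).
\end{equation}
Here the $Z_i$ are the components of the zero set $Z$ of the vector field $v^\sharp$ induced by $v$. The $i$th summand is the twisted Duistermaat--Heckman distribution of a \emph{polarized completion} of a neighbourhood of $Z_i$. Part of the assertion is that such completions exist and that the summand does not depend on which one is chosen.

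We first place this formula among its predecessors. For a torus and constant $v$, it is a form of the fixed point formulas of Duistermaat--Heckman \cite{DH}, Berline--Vergne \cite{BV}, Atiyah--Bott \cite{AB}, and Guillemin--Lerman--Sternberg \cite{GLS}. When $v$ is a rescaling of $\Phi$ and $\omega$ is symplectic, $Z$ is the critical set of $\|\Phi\|^2$. Localization to that set was introduced by Witten \cite{Wit}, who added to the equivariant symplectic form a large multiple of the equivariant differential of a $1$-form. Paradan \cite{Par99,Par00} developed this idea using equivariant cohomology with generalized coefficients. Woodward \cite{Woo} and Sawin \cite{Saw} studied the limit of the deformation as its parameter tends to infinity.

Harada and Karshon follow a different route, based on the noncompact cobordisms of \cite{GGK}. They prove an existence theorem for completions on manifolds with boundary and apply it to cylinders from which parts of the boundary have been deleted. One such cobordism gives the formula. Three more, glued together by collars and a Mayer--Vietoris argument, show that its terms are well defined. Loizides \cite[Section 2 and Appendix B]{Loi} gives a condensed account of this approach for smooth $Z$.

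Our proof rests on the following observation. For a fixed test function, the integrand is supported in a single sublevel set $\{\langle\Phi,v\rangle\le R\}$, and only the compactness of this one set matters. Witten's deformation adds $t\|v^\sharp\|^2$ to $\langle\Phi,v\rangle$, so the sublevel set stays compact and shrinks into any neighbourhood of $Z$ at a finite time. This applies to a completion just as it does to $M$. Both sides of \eqref{eq:intro} thus become integrals over the same small open sets, where a linear homotopy shows that they agree. The resulting identity \eqref{eq:chain} holds for all choices of completions at once, so independence of the choices needs no separate argument. We use no cobordism other than a product, and no gluing, limits, generalized coefficients, or normal forms.

The ingredients have clear antecedents. The deformation is Witten's, in the form used by Paradan and Woodward, and Woodward also exploits the support of a fixed test function \cite[Section 3.1]{Woo}. Lemmas~\ref{lem:top}, \ref{lem:exist}, and~\ref{lem:homotopy} are streamlined versions of \cite[Lemma 5.10, Proposition 3.4, and Lemma 4.12]{HK}; for the last, see also \cite[Theorem B.4]{Loi}. Our contribution is to replace the cobordism constructions by the shrinking argument, applied to both sides of the formula. All lemmas are proved here in full.

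Section~\ref{sec:taming} fixes notation and proves the one identity of differential forms that we need. Section~\ref{sec:completions} defines completions and shows that they exist. Section~\ref{sec:localization} proves the localization formula, Theorem~\ref{thm:main}, and recovers the statement of \cite{HK} as Corollary~\ref{cor:HK}. Section~\ref{sec:example} works out an example.

\section{Taming maps and Duistermaat--Heckman distributions}\label{sec:taming}

In this section we recall the objects that appear in \eqref{eq:intro}, with the sign conventions of \cite{HK}.

\subsection{Taming maps}
Let $G$ be a compact Lie group with Lie algebra $\g$, and let $N$ be an oriented $G$-manifold. We write $X^\sharp$ for the vector field generated by $X\in\g$. Equivariant forms are the invariant elements of $\Omega^*(N)\otimes S(\g^*)$, with differential
\[
(d_G\gamma)(X)=d(\gamma(X))-\iota(X^\sharp)\gamma(X).
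\]
A closed equivariant $2$-form is a sum $\sigma=\omega+\Phi$, where $\omega$ is a closed invariant $2$-form and $\Phi\colon N\to\g^*$ is an equivariant map with $d\langle\Phi,X\rangle=\iota(X^\sharp)\omega$ for all $X$. We call $(N,\omega,\Phi)$, or $(N,\sigma)$, a \textbf{Hamiltonian $G$-manifold}; $\omega$ may be degenerate. We write $\Phi_\sigma$ for $\Phi$ when several such forms are present. Two of them are \textbf{cohomologous} if they differ by $d_G\alpha$ for an invariant $1$-form $\alpha$.

\begin{Definition}
A \textbf{taming map} is a smooth equivariant map $v\colon N\to\g$. It defines the invariant vector field $v^\sharp|_x=v(x)^\sharp|_x$ and the \textbf{localizing set} $Z=\{v^\sharp=0\}$. We say that $\sigma$, or $\Phi_\sigma$, is \textbf{$v$-polarized} if the function $\Phi^v_\sigma:=\langle\Phi_\sigma,v\rangle$ is proper and bounded from below, that is, if all the sets $\{\Phi_\sigma^v\le c\}$ are compact.
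\end{Definition}

Because $(d_G\alpha)(X)=d\alpha-\alpha(X^\sharp)$, we have
\begin{equation}\label{eq:shift}
\Phi^v_{\sigma-d_G\alpha}=\Phi^v_\sigma+\alpha(v^\sharp).
\end{equation}
In particular, cohomologous forms give the same function $\Phi^v$ on $Z$.

\subsection{Twisted Duistermaat--Heckman distributions}
A polynomial $Q\in S(\g^*)$ defines a constant coefficient differential operator $D_Q$ on $\g^*$. Given a test function $\varphi\in C_c^\infty(\g^*)$ and $\gamma=\sum_a Q_a\gamma_a$, with $Q_a\in S(\g^*)$ and $\gamma_a\in\Omega^*(N)$, set
\[
I_\sigma(\gamma):=\sum_a \Phi^*(D_{Q_a}\varphi)\; e^{\omega}\wedge\gamma_a .
\]
This is an ordinary differential form, supported in $\Phi^{-1}(\supp\varphi)$. Its construction commutes with pullback by equivariant maps.

\begin{Lemma}\label{lem:top}
On any Hamiltonian $G$-manifold, with or without boundary, $dI_\sigma(\gamma)$ and $I_\sigma(d_G\gamma)$ have the same component of top degree.
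\end{Lemma}

\begin{proof}
Invariance of $\gamma$ plays no role, so by linearity we may take $\gamma=Q\beta$ with $\beta\in\Omega^*(N)$. Let $X_k$ and $\xi_k$ be dual bases of $\g$ and $\g^*$, and put $\iota_k=\iota(X_k^\sharp)$ and $f_k=D_{\xi_kQ}\varphi$. Then
\[
d_G\gamma=Q\,d\beta-\sum_k\xi_kQ\,\iota_k\beta
\qquad\text{and}\qquad
d\,\Phi^*(D_Q\varphi)=\sum_k(\Phi^*f_k)\,\iota_k\omega .
\]
Since $de^\omega=0$ and $\iota_k\omega\wedge e^\omega=\iota_ke^\omega$, it follows that
\[
dI_\sigma(\gamma)-I_\sigma(d_G\gamma)=\sum_k(\Phi^*f_k)\,\iota_k(e^\omega\wedge\beta).
\]
A contraction has no component of top degree.
\end{proof}

\begin{Definition}
Suppose that $N$ has no boundary and that $\Phi$ is proper. Let $A\in H_G^*(N)$ be represented by $\eta$. The \textbf{twisted Duistermaat--Heckman distribution} is
\[
\tDH_{(N,\sigma)}(A)\colon\ \varphi\longmapsto\int_N I_\sigma(\eta).
\]
\end{Definition}

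By Lemma~\ref{lem:top} and Stokes' theorem, this does not depend on $\eta$. The class $A=1$ gives the untwisted distribution. If $v$ is bounded and $\sigma$ is $v$-polarized, then $\Phi$ is proper, because $\Phi^v$ is bounded on the preimage under $\Phi$ of any compact set.

\section{Polarized completions}\label{sec:completions}

In this section we define the local objects in the formula and check that they exist. From now on, $(M,\sigma)$ is a Hamiltonian $G$-manifold without boundary, $v$ is a bounded taming map on $M$ with localizing set $Z$, and $\sigma=\omega+\Phi$ is $v$-polarized. Open subsets of $M$ carry the restrictions of $v$ and of the orientation. We fix an invariant Riemannian metric and let $\lambda$ be the invariant $1$-form dual to $v^\sharp$, so that
\[
\lambda(v^\sharp)=\|v^\sharp\|^2 .
\]

Let $Y$ be an invariant subset of $Z$ that is open and closed in $Z$. An \textbf{isolating neighbourhood} of $Y$ is an invariant open set $U\subset M$ with $U\cap Z=Y$. Any invariant open neighbourhood of $Y$ becomes isolating when $Z\ssminus Y$ is removed from it.

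\begin{Definition}\label{def:completion}
A \textbf{completion at $Y$} is a pair $(U,\tau)$, where $U$ is an isolating neighbourhood of $Y$ and $\tau$ is a $v$-polarized closed equivariant $2$-form on $U$ that is cohomologous to $\sigma$ on some invariant open neighbourhood of $Y$.
\end{Definition}

Harada and Karshon ask instead that $\tau$ \textbf{agree with $\sigma$ on $Y$}. This means that $\tau-\sigma$ pulls back to zero under every smooth map from an open subset of a Euclidean space to $U$ with image in $Y$. They also ask that $U$ have a \textbf{smooth equivariant weak deformation retraction} to $Y$. This is a smooth equivariant homotopy $p\colon[0,1]\times U\to U$ with $p_0=\mathrm{id}$, $p_1(U)\subset Y$, and $p_s(Y)\subset Y$ for all $s$. Their completions are special cases of ours:

\begin{Lemma}\label{lem:compare}
If $U$ has such a retraction to $Y$, and a closed equivariant $2$-form $\tau$ on $U$ agrees with $\sigma$ on $Y$, then $\tau$ and $\sigma$ are cohomologous on $U$.
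\end{Lemma}

\begin{proof}
Let $\delta=\tau-\sigma$. Composing $p_1$ with coordinate charts shows that $p_1^*\delta=0$. The usual homotopy formula holds for $d_G$, because contractions anticommute. It gives $p_1^*\delta-\delta=d_G\int_0^1\iota(\partial_s)\,p^*\delta\,ds$.
\end{proof}

\begin{Lemma}\label{lem:exist}
Every isolating neighbourhood $U$ of $Y$ carries a $v$-polarized closed equivariant $2$-form $\tau$ that equals $\sigma$ near $Y$.
\end{Lemma}

\begin{proof}
Choose a smooth invariant function $\chi\colon M\to[0,1]$ that equals $1$ near $Y$ and has $\supp\chi\subset U$. Choose also a smooth invariant proper function $q\colon U\to[0,\infty)$; for instance, $q=\sum_k k\rho_k$ for an invariant partition of unity $\rho_1,\rho_2,\dots$ on $U$ with compact supports. The $1$-form $\alpha=(1-\chi)\,q\,\|v^\sharp\|^{-2}\lambda$ on $U\ssminus Y$ extends smoothly by zero to $U$. Put $\tau=\sigma-d_G\alpha$. By \eqref{eq:shift}, $\Phi_\tau^v=\Phi^v+(1-\chi)q$. So the closed subset $\{\Phi^v_\tau\le c\}$ of $U$ lies in
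\[
\bigl(\supp\chi\cap\{\Phi^v\le c\}\bigr)\ \cup\ \{q\le c-\inf\Phi^v\},
\]
which is a compact subset of $U$.
\end{proof}

\section{The localization formula}\label{sec:localization}

The main result of this section is Theorem~\ref{thm:main}. We prove it for one test function at a time. Fix $\varphi\in C_c^\infty(\g^*)$ and a closed equivariant form $\eta$ on $M$, and abbreviate $I_\tau(\eta)$ to $I(\tau)$. Since $v$ is bounded, we can choose $R\in\R$ such that
\begin{equation}\label{eq:R}
\langle\xi,v(x)\rangle\le R\qquad\text{for all $\xi\in\supp\varphi$ and $x\in M$.}
\end{equation}
For a closed equivariant $2$-form $\tau$ on an invariant open set $U\subset M$, define
\[
K(\tau):=\{x\in U\mid \Phi^v_\tau(x)\le R\}
\qquad\text{and}\qquad
\tau^t:=\tau-t\,d_G\lambda\quad(t\ge0).
\]
By \eqref{eq:R}, the form $I(\tau)$ is supported in $K(\tau)$. We call $\tau$ \textbf{admissible} if $K(\tau)$ is compact. Every $v$-polarized form is admissible.

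The first lemma says that the integral of $I(\tau)$ depends only on the cohomology class of an admissible form $\tau$.

\begin{Lemma}\label{lem:homotopy}
If $\tau_0$ and $\tau_1$ are admissible and cohomologous on $U$, then $\int_UI(\tau_0)=\int_UI(\tau_1)$.
\end{Lemma}

\begin{proof}
Write $\tau_1-\tau_0=d_G\alpha$. On $[0,1]\times U$, with first coordinate $s$ and with pullbacks from $U$ understood, let $\tilde\tau=\tau_0+d_G(s\alpha)$. This form pulls back to $\tau_0$ and $\tau_1$ at the two ends, and its momentum map is $(1-s)\Phi_{\tau_0}+s\Phi_{\tau_1}$. If a convex combination of two numbers is at most $R$, then so is one of them. Hence, by \eqref{eq:R}, $I(\tilde\tau)$ is supported in the compact set $[0,1]\times(K(\tau_0)\cup K(\tau_1))$. By Lemma~\ref{lem:top}, $dI(\tilde\tau)$ vanishes in top degree. Now apply Stokes' theorem.
\end{proof}

The second lemma moves the integral into a neighbourhood of the localizing set.

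\begin{Lemma}\label{lem:shrink}
Let $\tau$ be admissible on $U$, and let $V\subset U$ be an invariant open set that contains $Z\cap K(\tau)$. Then, for all sufficiently large $t$, the form $\tau^t|_V$ is admissible and
\[
\int_UI(\tau)=\int_VI(\tau^t).
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:shift}, $\Phi^v_{\tau^t}=\Phi^v_\tau+t\|v^\sharp\|^2$. So the sets $K(\tau^t)$ are compact, they decrease with $t$, and their intersection is $Z\cap K(\tau)$. They therefore lie in $V$ for large $t$. For such $t$, the form $\tau^t|_V$ is admissible, and Lemma~\ref{lem:homotopy} gives $\int_UI(\tau)=\int_UI(\tau^t)=\int_VI(\tau^t)$.
\end{proof}

We can now prove the localization formula.

\begin{Theorem}\label{thm:main}
Let $(M,\sigma)$ be a Hamiltonian $G$-manifold without boundary, let $A\in H^*_G(M)$, and let $v$ be a bounded taming map for which $\sigma$ is $v$-polarized. Let $Z=\bigsqcup_iZ_i$ be a partition of the localizing set into invariant subsets that are open in $Z$. Then each $Z_i$ has completions on arbitrarily small neighbourhoods. For any choice of completions $(U_i,\tau_i)$ at the sets $Z_i$,
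\begin{equation}\label{eq:main}
\tDH_{(M,\sigma)}(A)=\sum_i\tDH_{(U_i,\tau_i)}(A|_{U_i}),
\end{equation}
and only finitely many terms are nonzero on any given test function. Each term is independent of the choice of $(U_i,\tau_i)$.
\end{Theorem}

\begin{proof}
Each $Z_i$ is also closed in $Z$, so the existence of completions is Lemma~\ref{lem:exist}.

Fix $\varphi$ and $R$ as above, and let $\eta$ represent $A$. The sets $C_i:=Z_i\cap K(\sigma)$ partition the compact set $Z\cap K(\sigma)$ into relatively open subsets. So they are compact, and the set $J$ of indices with $C_i\ne\emptyset$ is finite. We have $U_i\cap Z=Z_i$, and $\Phi^v_{\tau_i}=\Phi^v_\sigma$ on $Z_i$ by \eqref{eq:shift}. Hence
\[
Z\cap K(\tau_i)=C_i .
\]
For $i\notin J$, Lemma~\ref{lem:shrink} with $V=\emptyset$ gives $\int_{U_i}I(\tau_i)=0$. For $i\in J$, choose pairwise disjoint invariant open sets $V_i$ with $C_i\subset V_i\subset U_i$, small enough that $\tau_i$ is cohomologous to $\sigma$ on $V_i$. Then, for large $t$,
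\begin{equation}\label{eq:chain}
\int_MI(\sigma)\;=\;\sum_{i\in J}\int_{V_i}I(\sigma^t)\;=\;\sum_{i\in J}\int_{V_i}I(\tau_i^t)\;=\;\sum_{i\in J}\int_{U_i}I(\tau_i).
\end{equation}
The first equality is Lemma~\ref{lem:shrink} for $\bigsqcup_{i\in J}V_i\subset M$, and the third is the same lemma for $V_i\subset U_i$. These applications also show that $\sigma^t$ and $\tau_i^t$ are admissible on each $V_i$. They are cohomologous there, so the second equality is Lemma~\ref{lem:homotopy}. This proves \eqref{eq:main}.

Finally, change one completion and keep the others. The left side of \eqref{eq:main} and all the other terms are unchanged, so the term in question is unchanged as well.
\end{proof}

Since $U_i$ can be taken arbitrarily small, the $i$th term depends only on the germs of $\sigma$, $v$, and $A$ along $Z_i$. The theorem of Harada and Karshon is the following special case.

\begin{Corollary}[{\cite[Theorems 4.24 and 5.20]{HK}}]\label{cor:HK}
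Let $(M,\omega,\Phi)$, $A$, and $v$ be as in Theorem~\ref{thm:main}, and let the $Z_i$ be the connected components of $Z$. Suppose that each $Z_i$ has arbitrarily small isolating neighbourhoods with smooth equivariant weak deformation retractions to $Z_i$. Then every such neighbourhood $U_i$ carries a $v$-polarized form $\tau_i$ that agrees with $\omega+\Phi$ on $Z_i$. The distribution
\[
\tDH^v_{\germ_{Z_i}(M,\omega,\Phi)}(A|_{Z_i}):=\tDH_{(U_i,\tau_i)}(A|_{U_i})
\]
is independent of $U_i$ and $\tau_i$, and \eqref{eq:intro} holds.
\end{Corollary}

\begin{proof}
The set $Z_i=U_i\cap Z$ is invariant and open in $Z$. Lemma~\ref{lem:exist} provides a form $\tau_i$. By Lemma~\ref{lem:compare}, every pair $(U_i,\tau_i)$ as in the statement is a completion at $Z_i$. Apply Theorem~\ref{thm:main}.
\end{proof}

The notation $A|_{Z_i}$ is justified because $A|_{U_i}=p_1^*(A|_{Z_i})$ in Borel equivariant cohomology.

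\begin{Remark}\label{rk:isolating}
The condition $U_i\cap Z=Z_i$ is not repeated in the statements of the theorems in \cite{HK}, but it is part of their setting. It is a hypothesis of \cite[Lemma 4.17]{HK}, which makes the local terms well defined, and the proofs there begin by choosing the $U_i$ disjoint. Section~\ref{sec:example} shows that without it the local terms are not well defined.
\end{Remark}

\begin{Remark}
Retractions enter only through Lemma~\ref{lem:compare}. With Definition~\ref{def:completion}, the technical hypothesis discussed in \cite[Remark 4.23]{HK} is therefore unnecessary. (Singular localizing sets are also discussed in \cite[Appendix C]{Loi}.) For example, let $\omega$ be symplectic and $\Phi$ proper, identify $\g^*$ with $\g$ by an invariant inner product, and take $v=(1+\|\Phi\|^2)^{-1/2}\,\Phi$. Then $\Phi$ is $v$-polarized and $Z$ is the critical set of $\|\Phi\|^2$. The function $\|\Phi\|^2$ is locally constant on its critical set \cite[Corollary 1.1]{Saw}, so Theorem~\ref{thm:main} applies to the partition of $Z$ by critical values, however singular $Z$ may be. For explicit expressions for the contributions in norm-square localization, see \cite{Par00,Woo}.
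\end{Remark}

\section{Example: a circle action on the cylinder}\label{sec:example}

We close with an example in which all the terms can be computed by hand. Let $S^1$ rotate $M=S^1\times\R$, with coordinates $(\theta,h)$, and take $\omega=d\theta\wedge dh$, $\Phi=h$, and $A=1$. Then $\tDH_{(M,\sigma)}=2\pi\mu$, where $\mu$ is Lebesgue measure on $\R$. Let $v=v(h)$ be a smooth function that equals $\sgn h$ for $|h|\ge2$. Then $\Phi$ is $v$-polarized, and $Z$ is the union of the circles on which $v$ vanishes.

Let $U=S^1\times(a,b)$, where $v(a)$ and $v(b)$ are nonzero. Choose a smooth function $\psi$ on $(a,b)$ that equals $h$ near the zeros of $v$, and such that $v\psi\to+\infty$ at both ends. The form $\tau=d\theta\wedge d\psi+\psi$ is $v$-polarized on $U$ and equals $\sigma$ near $U\cap Z$. A change of variables gives
\begin{equation}\label{eq:cylinder}
\tDH_{(U,\tau)}=\pi\bigl(\sgn v(b)-\sgn v(a)\bigr)\,\mu .
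\end{equation}
If $v$ has finitely many zeros, then \eqref{eq:main} is a telescoping sum of the terms \eqref{eq:cylinder}, with total $2\pi\mu$.

Now suppose that the zeros of $v$ are $0$ and the numbers $1/k$ for $k\ge1$, and that $v$ changes sign at each $1/k$. Every component of $Z$ is a circle, but the component $S^1\times\{0\}$ has no isolating neighbourhood. The sets $S^1\times(-b,b)$ are tubular neighbourhoods of it, and \eqref{eq:cylinder} takes both values $0$ and $2\pi\mu$ for arbitrarily small $b$. So this component has no well-defined contribution, as claimed in Remark~\ref{rk:isolating}. Theorem~\ref{thm:main} still applies if we group this circle with all but finitely many of the others.

\end{document}
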